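\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hh}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\Fix}{\operatorname{Fix}}
\renewcommand{\epsilon}{\varepsilon}

\title[Backward iteration of arbitrary self-maps]{Backward iteration of arbitrary holomorphic self-maps of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every holomorphic self-map of the unit ball in $\C^N$, a backward-iteration sequence with bounded hyperbolic step is either relatively compact or converges to a boundary fixed point. This settles, for the ball, the weakly elliptic case left open by Arosio, Fiacchi, Guerini and Karlsson. For convergence it is in fact enough that the Euclidean steps be $O(k_n^{-p})$ for some $p>3$, where $k_n$ is the hyperbolic distance from the $n$-th point to the origin. When $N\geq3$ the exponent $3$ is sharp, and no unbounded rate of growth of the hyperbolic steps in terms of $n$ guarantees convergence. We close with examples, one of which shows that the bounded step theorem fails for maps that are merely non-expanding.
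\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{One-dimensional case}
A sequence $\{Z_n\}_{n=0}^\infty$ is a {\sf backward-iteration sequence} for a map $f$ if $f(Z_{n+1})=Z_n$ for all $n$. Such sequences need not converge, even for the map $z\mapsto z^2$ of the unit disk $\D$. By Schwarz's lemma, the hyperbolic distance between $Z_n$ and $Z_{n+1}$ does not decrease with $n$. If it stays bounded, the sequence is said to have {\sf bounded step}. Under this condition there is a backward analogue of the Denjoy-Wolff theorem.

\begin{theorem}[Bracci \cite{Br}, Poggi-Corradini \cite{PC}]\label{thm:disk}
Let $f$ be a holomorphic self-map of $\D$. A backward-iteration sequence with bounded step that is not relatively compact converges to a boundary fixed point $q$. Either $q$ is repelling and the convergence is non-tangential, or $f$ is parabolic with Denjoy-Wolff point $q$ and the convergence is tangential.
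\end{theorem}

\subsection{Unit ball in $\C^N$}
\subsubsection{Preliminaries}
Let $\B^N$ be the unit ball for the Hermitian product $(Z,W)$, and put $t(Z)=1-\|Z\|^2$. The hyperbolic distance $k$ and the pseudo-hyperbolic distance $d=\tanh k$ are determined by
\begin{equation}\label{dist}
\cosh k(Z,W)=\frac{|1-(Z,W)|}{\sqrt{t(Z)t(W)}}.
\end{equation}
Holomorphic maps between balls do not increase $k$. We will often use the relation
\begin{equation}\label{chord}
\|Z-W\|^2+t(Z)+t(W)=2\rea\bigl(1-(Z,W)\bigr)\leq 2|1-(Z,W)|.
\end{equation}
The Cayley transform identifies $\B^N$ with the Siegel domain
\[
\Hh^N=\{(z,w)\in\C\times\C^{N-1}:\ \rho:=\rea z-\|w\|^2>0\},
\]
where (\ref{dist}) becomes $\cosh k=|z+\overline{z'}-2(w,w')|/(2\sqrt{\rho\rho'})$.

Let $f$ be a holomorphic self-map of $\B^N$, with iterates $f^n$ and set of fixed points $\Fix(f)\subseteq\B^N$. For $q\in\partial\B^N$ put
\[
h_q(Z)=\frac{|1-(Z,q)|^2}{t(Z)}.
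\]
The sublevel sets of $h_q$ are the horospheres at $q$. We call $q$ a {\sf boundary fixed point} if Julia's inequality $h_q\circ f\leq\alpha h_q$ holds for some finite $\alpha$. The least such $\alpha$ is the {\sf multiplier}, and $q$ is {\sf repelling} if $\alpha>1$. The {\sf Koranyi regions} with vertex $q$ are the sets $\{Z:|1-(Z,q)|<M(1-\|Z\|)\}$, $M>1$.

If $\Fix(f)$ is empty, the iterates $f^n$ converge to a boundary fixed point with multiplier $\alpha\leq1$, the Denjoy-Wolff point (see \cite{Ab,Mac}). Then $f$ is {\sf hyperbolic} if $\alpha<1$ and {\sf parabolic} if $\alpha=1$. If $\Fix(f)$ is not empty, $f$ is {\sf strongly elliptic} when its iterates converge to a constant, and {\sf weakly elliptic} otherwise. In the disk the weakly elliptic maps are conjugate to rotations. In the ball they form a large class, which contains every map with more than one fixed point.

The first extension of Theorem \ref{thm:disk} to several variables was the following.

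\begin{theorem}[Ostapyuk \cite{Os}]\label{thm:Os}
Let $f$ be hyperbolic or strongly elliptic. A non-constant backward-iteration sequence with bounded step converges, inside a Koranyi region, to a repelling boundary fixed point.
\end{theorem}

Abate and Raissy \cite{AR} studied the problem in strongly convex domains. Their original paper asserted convergence for all maps (see also \cite[Lemma 3.2]{AB}), but the proof had a gap, and their corrigendum covers hyperbolic and strongly elliptic maps only. The parabolic case was then solved by metric methods.

\begin{theorem}[Arosio, Fiacchi, Guerini, Karlsson \cite{AFGK}]\label{thm:AFGK}
If $f$ is not weakly elliptic, then a backward-iteration sequence with bounded step that is not relatively compact converges to a boundary fixed point.
\end{theorem}

Theorem \ref{thm:AFGK} holds for non-expanding maps of any proper geodesic Gromov hyperbolic space. The introduction of \cite{AFGK} leaves open whether, for a weakly elliptic map, such a sequence can have more than one limit point.

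\subsubsection{Main results}
We remove the hypothesis on the map and weaken the hypothesis on the steps. For a sequence $\{Z_n\}$ we write $k_n=k(0,Z_n)$ and $t_n=t(Z_n)=(\cosh k_n)^{-2}$.

\begin{theorem}\label{thm:main}
Let $f$ be any holomorphic self-map of $\B^N$, and let $\{Z_n\}$ be a backward-iteration sequence that is not relatively compact in $\B^N$. Suppose that
\begin{equation}\label{hyp}
\|Z_{n+1}-Z_n\|=O(k_n^{-p})
\end{equation}
for some $p>3$. Then $Z_n$ converges to a point of $\partial\B^N$. If $f$ has at most one fixed point in $\B^N$, the same holds for every $p>1$.
\end{theorem}

For $N\geq3$ these two statements fail at $p=3$ and $p=1$, respectively (Example \ref{ex:sharp}). By (\ref{dist}) and (\ref{chord}), condition (\ref{hyp}) holds whenever
\begin{equation}\label{hyp2}
k(Z_n,Z_{n+1})\leq k_n+k_{n+1}-2p\log k_n+O(1).
\end{equation}
Thus a logarithmic gain over the triangle inequality already forces convergence. For bounded steps we obtain the full analogue of Theorem \ref{thm:disk}.

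\begin{theorem}\label{thm:bounded}
Let $f$ be any holomorphic self-map of $\B^N$, and let $\{Z_n\}$ be a backward-iteration sequence, not relatively compact, with $d(Z_n,Z_{n+1})\leq a<1$. Then $Z_n$ converges to a boundary fixed point $q$ with multiplier $1\leq\alpha\leq\frac{1+a}{1-a}$. Moreover:
\begin{enumerate}
\item If $\alpha>1$, the sequence stays in a Koranyi region with vertex $q$.
\item If $\alpha=1$, it eventually leaves every such region, and either $f$ is parabolic with Denjoy-Wolff point $q$, or $q\in\overline{\Fix(f)}$.
\end{enumerate}
\end{theorem}

The main new assertion here is convergence for weakly elliptic maps. Once convergence is known, (1) is contained in \cite{AG,AFGK}. The last alternative in (2) has no counterpart in the disk, and Example \ref{ex:neutral} shows that it occurs for a rational self-map of $\B^2$. Holomorphy is essential: Example \ref{ex:metric} gives a non-expanding map and a backward-iteration sequence with bounded step that accumulates on a whole circle. So the problem from \cite{AFGK} has opposite answers for holomorphic maps of the ball and for general non-expanding maps.

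In view of (\ref{hyp2}), one might expect that steps growing slowly enough with $n$ also force convergence. This is false, and among conditions of that form bounded step is the best possible.

\begin{theorem}\label{thm:slow}
Let $N\geq3$ and let $\omega_n\to+\infty$. There are a holomorphic self-map of $\B^N$ and a backward-iteration sequence $\{Z_n\}$ for it that has at least two limit points on $\partial\B^N$ and satisfies $k(Z_n,Z_{n+1})\leq\omega_n$ for all large $n$.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:bounded} are proved in Section 2, and Theorem \ref{thm:slow} in Section 3. Section 4 contains the examples and some open questions.

\section{\bf Convergence of backward-iteration sequences}

Let $\{Z_n\}$ be a backward-iteration sequence that is not relatively compact. Then $k_n\to\infty$. Indeed, if $f(P)=P$, then $k(P,Z_n)$ is non-decreasing, and if there is no fixed point, then $k(Z_0,Z_n)\geq k(f^n(Z_0),Z_0)\to\infty$. Automorphisms of the ball are Lipschitz and change $k_n$ by a bounded amount, so (\ref{hyp}) is invariant under conjugation. Whenever $f$ has a fixed point, we will assume that $f(0)=0$.

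The inequality $k(f(Z),Z_n)\leq k(Z,Z_{n+1})$ can be written as
\begin{equation}\label{julia}
\frac{|1-(f(Z),Z_n)|^2}{t(f(Z))}\leq\frac{t_n}{t_{n+1}}\cdot\frac{|1-(Z,Z_{n+1})|^2}{t(Z)},\qquad Z\in\B^N.
\end{equation}
Let $F=\{q\in\partial\B^N:h_q\circ f\leq h_q\}$. We recall a standard fact about this set.

\begin{lemma}\label{lemma:F}
Let $q\in F$. If $\Fix(f)$ is empty, then $q$ is the Denjoy-Wolff point. Otherwise $q\in\overline{\Fix(f)}$.
\end{lemma}

\begin{proof}
In the first case $h_q(f^n(0))\leq1$ and $t(f^n(0))\to0$, so $f^n(0)\to q$. In the second case let $0<r<1$ and $W=f(rq)$. Then $\|W\|\leq r$, and
\[
\frac{1-r}{1+r}\leq\frac{1-\|W\|}{1+\|W\|}\leq h_q(W)\leq h_q(rq)=\frac{1-r}{1+r}.
\]
Equality throughout forces $W=rq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (at most one fixed point)]
We use a local form of the geometric decay argument of \cite{Os}; compare also \cite[Proposition 3.4]{AB}. By Lemma \ref{lemma:F}, the set $F$ has at most one point. We may therefore assume that the sequence has a limit point $q\notin F$.

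There are $\delta>0$ and $\lambda>1$ such that $t_n\geq\lambda t_{n+1}$ for all large $n$ with $\|Z_n-q\|<2\delta$. Otherwise, along some subsequence, $Z_n\to q$ and $\limsup t_n/t_{n+1}\leq1$. By (\ref{hyp}), $Z_{n+1}\to q$ along the same subsequence, and passing to the limit in (\ref{julia}) would give $q\in F$.

The inequality $t_n\geq\lambda t_{n+1}$ implies $k_{n+1}\geq k_n+\frac12\log\lambda$. Let $C$ be the constant in (\ref{hyp}). Since $p>1$, we can choose a large $n$ such that
\[
\|Z_n-q\|<\delta\qquad\text{and}\qquad C\sum_{i=0}^\infty\Bigl(k_n+\frac i2\log\lambda\Bigr)^{-p}<\delta.
\]
By induction on $i$, we have $\|Z_{n+i}-q\|<2\delta$ and $k_{n+i}\geq k_n+\frac i2\log\lambda$ for all $i\geq0$. Hence $\sum_i\|Z_{n+i+1}-Z_{n+i}\|<\infty$, and the sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (more than one fixed point)]
Now $t_n$ need not decay geometrically. We will show that near $\Fix(f)$ the sequence can move only a little while $k_n$ increases by $1$, and that away from $\Fix(f)$ this increase takes few steps. The second part rests on the following form of Schwarz's lemma. Its proof uses the classical device of dividing by the variable (compare \cite{Ha}).

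\begin{lemma}\label{lemma:schwarz}
Let $f(0)=0$ and $A=f'(0)$. Then
\[
\|f(Z)-AZ\|^2\leq\frac{t(f(Z))}{t(Z)}-1\qquad\text{for all }Z\in\B^N.
\]
Moreover, $\Fix(f)=\B^N\cap\ker(I-A)$.
\end{lemma}

\begin{proof}
Write $Z=r\xi$ with $\|\xi\|=1$ and $0<r<1$. The map $g(\lambda)=f(\lambda\xi)/\lambda$ sends $\D$ into the closed ball. Put $U=g(0)=A\xi$ and $W=g(r)=f(Z)/r$. If $g$ takes a value of norm $1$, then it is constant, so $f(Z)=AZ$ and both sides of the inequality vanish. This applies in particular when $AZ=Z$. Otherwise $k(U,W)\leq k(0,r)$, and (\ref{chord}) and (\ref{dist}) give
\[
2\|U-W\|\sqrt{t(U)}\leq\|U-W\|^2+t(U)\leq2|1-(U,W)|\leq2\sqrt{\frac{t(U)t(W)}{1-r^2}}.
\]
Hence $r^2\|U-W\|^2\leq(r^2-\|f(Z)\|^2)/(1-r^2)$, which is the required inequality. It also shows that $f(Z)=Z$ implies $AZ=Z$.
\end{proof}

Let $E=\ker(I-A)$, and write $Z_n=X_n+Y_n$ with $X_n\in E$ and $Y_n\perp E$. There is $c>0$ such that $\|(I-A)Y\|\geq c\|Y\|$ for all $Y\perp E$. Since
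\[
(I-A)Y_{n+1}=(Z_{n+1}-Z_n)+(f(Z_{n+1})-AZ_{n+1}),
\]
Lemma \ref{lemma:schwarz} gives
\begin{equation}\label{far}
c\|Y_{n+1}\|\leq\|Z_{n+1}-Z_n\|+\sqrt{\frac{t_n}{t_{n+1}}-1}.
\end{equation}
On the other hand, $X_m$ is a fixed point, so $k(Z_n,X_m)\leq k(Z_m,X_m)$ for $n\leq m$. As $1-(Z_m,X_m)=t_m+\|Y_m\|^2$, it follows from (\ref{dist}) and (\ref{chord}) that
\begin{equation}\label{near}
\|Z_n-X_m\|^2\leq2\sqrt{\frac{t_n}{t_m}}\,\bigl(t_m+\|Y_m\|^2\bigr),\qquad n\leq m.
\end{equation}

The numbers $k_n$ are non-decreasing and tend to infinity. Thus the sets $I_j=\{n:j\leq k_n<j+1\}$ are consecutive finite intervals of integers, some of them possibly empty. Fix a large $j$ with $I_j\neq\emptyset$, and put $\epsilon=j^{-p/3}$. For $n,m\in I_j$ we have
\[
t_n/t_m\leq e^2,\qquad t_m\leq4e^{-2j}\leq\epsilon^2,\qquad\|Z_{n+1}-Z_n\|\leq C\epsilon^3.
\]
Here and below $C$ denotes constants independent of $j$.

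Let $m$ be the last index in $I_j$ with $\|Y_m\|\leq\epsilon$. If there is none, let $m=\min I_j$. By (\ref{near}), or trivially in the latter case,
\[
\|Z_n-Z_m\|\leq C\epsilon\qquad\text{for }n\in I_j,\ n\leq m.
\]
If $m\leq n<\max I_j$, then $\|Y_{n+1}\|>\epsilon$, and (\ref{far}) yields $t_n/t_{n+1}\geq1+c^2\epsilon^2/4$. The product of these ratios is at most $e^2$, so there are at most $C\epsilon^{-2}$ such indices $n$. Therefore
\[
\sum_{n=m}^{\max I_j}\|Z_{n+1}-Z_n\|\leq C\epsilon^{-2}\epsilon^3=C\epsilon.
\]
So the points $Z_n$, $n\in I_j$, together with the first point of the next non-empty interval, form a set of diameter at most $Cj^{-p/3}$. These bounds are summable because $p>3$, and $\{Z_n\}$ is a Cauchy sequence in $\C^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Condition (\ref{hyp2}) holds for every $p$, so $Z_n\to q\in\partial\B^N$. By (\ref{julia}), $q$ is a boundary fixed point with multiplier
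\[
\alpha\leq\liminf_{n\to\infty}\frac{t_n}{t_{n+1}}\leq\sup_n e^{2k(Z_n,Z_{n+1})}\leq\frac{1+a}{1-a}.
\]
If $\alpha<1$, then $f$ has no fixed point in $\B^N$ and is hyperbolic with Denjoy-Wolff point $q$. This is excluded by Theorem \ref{thm:Os}.

If $\alpha>1$, then $t_n\geq\lambda t_{n+1}$ for some $\lambda>1$ and all large $n$. By (\ref{dist}), $|1-(Z_n,Z_{n+1})|\leq Ct_n$. The function $|1-(Z,W)|^{1/2}$ satisfies the triangle inequality on the closed ball \cite[Proposition 5.1.2]{Ru}. Hence
\[
|1-(Z_n,q)|^{1/2}\leq C\sum_{j\geq n}\sqrt{t_j}\leq C\sqrt{t_n},
\]
which proves (1). If $\alpha=1$, then $h_q(Z_n)\geq h_q(Z_0)$, so $|1-(Z_n,q)|/t_n\geq\sqrt{h_q(Z_0)/t_n}\to\infty$. Together with Lemma \ref{lemma:F}, this proves (2).
\end{proof}

\section{\bf Construction of a divergent backward-iteration sequence}

It is enough to prove Theorem \ref{thm:slow} for $N=3$, since in higher dimensions we can first project onto $\B^3$. The sequence will make longer and longer excursions towards $\infty$ in the Siegel domain, and will come close to $0$ after each of them. The key point is that an excursion can be made arbitrarily long without increasing the bound on its steps.

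Write $w\cdot w=w_1^2+w_2^2$ and $\zeta=z-w\cdot w$. In the coordinates $(\zeta,w)$ the domain $\Hh^3$ becomes
\[
T=\{(\zeta,w)\in\C\times\C^2:\ \rho=\rea\zeta-2\|\ima w\|^2>0\}.
\]
Translations of $w$ by real vectors and the dilations $(\zeta,w)\mapsto(\ell^2\zeta,\ell w)$, $\ell>0$, are automorphisms of $T$. A {\sf real point} is a point $P=(\rho,w)\in(0,\infty)\times\R^2$. We call $\rho$ its {\sf height} and $w$ its {\sf foot}. For real points,
\begin{equation}\label{realdist}
\cosh k(P,P')=\frac{\rho+\rho'+|w-w'|^2}{2\sqrt{\rho\rho'}},\qquad
k(P,P')\leq\Bigl|\log\frac{\rho'}{\rho}\Bigr|+\frac{|w-w'|}{\sqrt\rho}.
\end{equation}

\begin{lemma}\label{lemma:blocks}
The following maps send $T$ into itself, preserve the set of real points and do not decrease $\rho$:
\begin{enumerate}
\item the {\sf bump} with center $c\in\R^2$ and parameters $a\in\R^2$, $\ell>0$ and $\Lambda\geq9(|a|/\ell+|a|^2/\ell^2)$,
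\[
B(\zeta,w)=\bigl(\zeta(1+\Lambda\mu^2),\ w+\mu^3a\bigr),\qquad\mu=\frac{\ell^2}{\ell^2+\zeta+(w-c)\cdot(w-c)};
\]
\item the map
\[
S(\zeta,w)=\Bigl(\zeta\Bigl(1+\frac{(1-b^2)w_2^2}{1+z}\Bigr),\ w_1+1,\ bw_2\Bigr),\qquad b=\frac{\sqrt{1+z}-4}{\sqrt{1+z}+4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that $\rho$ does not decrease. Put $Q=1+z=|Q|e^{i\phi}$, $|\phi|<\pi/2$, and $\nu=1+w\cdot w$. Then $\zeta=Q-\nu$ and $\rea Q=1+\|w\|^2+\rho$.

(1) We may assume that $c=0$ and $\ell=1$, so that $\mu=1/Q$. Define $\beta\geq0$ by $\beta^2=\sin^2\phi+\|\ima(e^{-i\phi}w)\|^2$. Then
\[
|Q|^2\rea(\zeta\mu^2)=\rea Q-\rea(e^{-2i\phi}\nu)=\rho+2\beta^2.
\]
Also $|\ima\mu^3|\leq3\beta|Q|^{-3}$ and $\|\ima w\|\leq\beta\sqrt{1+\|w\|^2}\leq\beta|Q|$. Consequently
\begin{align*}
\rho\circ B-\rho&=\Lambda\rea(\zeta\mu^2)-4(a\cdot\ima w)\ima\mu^3-2|a|^2(\ima\mu^3)^2\\
&\geq\beta^2|Q|^{-2}\bigl(2\Lambda-12|a|-18|a|^2\bigr)\geq0.
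\end{align*}

(2) The translation of $w_1$ does not affect $\rho$, so we omit it. Then $z$ is replaced by $z-(1-b^2)w_2^2\nu/Q$, and
\[
\rho\circ S-\rho\geq|w_2|^2\bigl(1-|b|^2-|1-b^2|\,|\nu/Q|\bigr).
\]
This is non-negative, since $|\nu/Q|\leq\cos\phi\leq\cos(\phi/2)=(1-|b|^2)/|1-b^2|$.
\end{proof}

\begin{definition}
A finite, possibly empty, composition of bumps is {\sf $r$-small} if at every real point with $|w|\geq r$ it changes each of $w$ and $\log\rho$ by at most $|w|^{-2}$.
\end{definition}

At real points $0<\mu\leq\ell^2/(\ell^2+|w-c|^2)$. Hence every composition of bumps is $r$-small for some $r$ that depends only on the number of bumps and on upper bounds for their $|c|$, $|a|$, $\ell$ and $\Lambda$.

Far from the origin, $S$ moves feet approximately by the vector field $v_0(w)=(1,-8w_2/|w|)$. Along the edges of the sector $\Sigma=\{w\in\R^2:|w_2|\leq-w_1\}$ this field points into $\Sigma$. Fix a smooth vector field $\gamma_0$, with compact support disjoint from $\Sigma\cup\{|w|\leq2\}$, such that the trajectory of $v=v_0+\gamma_0$ starting at $(1,0)$ reaches the interior of $\Sigma$ without meeting the origin. To obtain $\gamma_0$, continue the segment $[1,3]\times\{0\}$ by a smooth simple arc in $\{|w|>2\}\setminus\Sigma$ that turns around and merges with a trajectory of $v_0$ about to enter $\Sigma$. Then modify $v_0$ near this arc.

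Let $\eta\in(0,1/10)$ be a small number, depending only on $\gamma_0$, to be specified in the next proof. Convolving $\gamma_0$ with an approximate identity and taking Riemann sums, we find a finite sum
\[
\gamma(w)=\sum_i a_i\bigl(1+|w-c_i|^2/\ell_i^2\bigr)^{-3}\qquad\text{with}\qquad\sup_{\R^2}|\gamma-\gamma_0|\leq\eta,\quad\gamma(0)=0.
\]
The last condition is arranged by adding one small term centered at $0$. For large $R$, let $\Gamma_R$ be the composition, in a fixed order, of the bumps with centers $Rc_i$, parameters $a_i$ and $R\ell_i$, and the smallest allowed $\Lambda$, which is $O(1/R)$. At real points of height at most $2$, the map $\Gamma_R$ moves the foot by $\gamma(w/R)+O(1/R)$. This displacement is also $O((1+|w|/R)^{-6})$, and $\log\rho$ increases by $O(R^{-1}(1+|w|/R)^{-4})$. In particular, $\Gamma_R(P)\to P$ as $R\to\infty$ at each such point.

\begin{lemma}\label{lemma:orbits}
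There are constants $C_0,r_0\geq10$ with the following property. Let $r\geq r_0$, $R\geq C_0r^2$ and
\[
g=H_1\circ\Gamma_R\circ H_2\circ S\circ H_3,
\]
where $H_1,H_2,H_3$ are $r$-small. Let $P$ be a real point of height $\sigma\leq1/C_0$ whose foot is either $(2r,0)$, or $(-X,0)$ with $X\geq4r$. Then there is $n$ such that the points $g^j(P)=(\rho_j,w^j)$, $0\leq j\leq n$, satisfy:
\begin{enumerate}
\item $\sigma\leq\rho_j\leq C_0\sigma$, consecutive feet are at distance at most $C_0$, and $\sum_j(1+|w^j-c|)^{-4}\leq C_0$ for every $c\in\R^2$;
\item $|w^n-(-2r,0)|\leq3$, and $|w^j-w^n|\geq1/2$ for $j<n$;
\item $n\geq R/2$ in the first case, and $n\geq X/3$ in the second.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants $C$ below depend only on $\gamma_0$ and $\gamma$, and $r_0$ and $C_0$ are chosen large in terms of them. Let $\rho\leq1$, $|w|\geq2r$ and $g(\rho,w)=(\rho',w')$. In the formula for $S$ we have $b=1-8/(|w|+4)+O(|w|^{-3})$. The estimates for $\Gamma_R$ and the $H_i$ therefore give
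\begin{gather}
w'=\Bigl(w_1+1,\ \Bigl(1-\frac{8}{|w|+4}\Bigr)w_2\Bigr)+e,\qquad
|e|\leq C\Bigl(\frac1{|w|^2}+\min\Bigl\{\frac{|w|}R,\frac R{|w|}\Bigr\}\Bigr),\label{foot}\\
0\leq\log\frac{\rho'}{\rho}\leq C\Bigl(\frac{w_2^2}{|w|^3}+\frac1{|w|^2}+\frac{R}{(R+|w|)^2}\Bigr).\label{height}
\end{gather}
Moreover, $|e-\gamma(w/R)|\leq C(|w|^{-2}+R^{-1})$, and so
\begin{equation}\label{euler}
|e-\gamma_0(w/R)|\leq2\eta,\qquad|w'-w-v(w/R)|\leq3\eta.
\end{equation}
We follow the orbit as long as its height is at most $1$. An orbit of the first kind goes through the three parts below. An orbit of the second kind has only the third part.

{\it Going right.} Put $x=w_1$ and $y=|w_2|$. While $y\leq x\leq R$, we have $\gamma_0(w/R)=0$. At each step, then, $x$ increases by an amount between $4/5$ and $6/5$, and $y$ increases by at most $|e|\leq2\eta$. Hence $y\leq3\eta x$, and also $y\leq C(1+x^2/R)$ by (\ref{foot}). After at least $R/2$ steps, $x$ exceeds $R$ for the first time, and then $w/R$ is within $4\eta$ of $(1,0)$. On this part $\sum w_2^2/|w|^3\leq C$.

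{\it Turning.} By (\ref{euler}), the points $w^j/R$ form an Euler scheme for $v$ with time step $1/R$ and velocity error at most $3\eta$. The field $v$ is smooth and non-zero near the compact piece of trajectory that leads from $(1,0)$ into the interior of $\Sigma$. By the discrete Gronwall inequality, the scheme follows this piece with error $O(\eta+1/R)$, where the constant depends only on $\gamma_0$. We fix $\eta$ so small that the following holds for large $R$. The orbit enters $\Sigma$ within $CR$ steps, and meanwhile $R/C\leq|w|\leq CR$. Also, these steps split into at most $C$ runs, along each of which the component of $w$ in some fixed direction increases by at least $1/C$ per step. Again $\sum w_2^2/|w|^3\leq C$.

{\it Inside $\Sigma$.} Put $x=-w_1$, $y=|w_2|$ and $\theta=y/x\leq1$. We stop at the first index $n$ for which $x\leq2r$. Until then $|e|\leq1/5$, so $x$ decreases by an amount between $4/5$ and $6/5$ at each step, and
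\[
y'\leq\Bigl(1-\frac4x\Bigr)y+|e|,\qquad\theta'\leq\Bigl(1-\frac2x\Bigr)\theta+\frac{2|e|}{x}.
\]
The second inequality shows that the orbit stays in $\Sigma$. Summing it and using (\ref{foot}), we obtain
\[
\sum\frac{w_2^2}{|w|^3}\leq\sum\frac\theta x\leq\frac12+\sum\frac{|e|}x\leq C.
\]
For a large constant $K$, the inequality $y\leq1+Kx^2/R$ holds at the start of this part, where either $y=0$ or $x\geq R/C$. It persists, because it implies
\[
y'\leq1+\frac{K(x^2-4x)}R-\frac4x+\frac C{x^2}+\frac{Cx}R\leq1+\frac{K(x^2-3x)}{R}\leq1+\frac{K(x')^2}R.
\]
Thus $y\leq2$ at time $n$, provided $C_0\geq4K$.

The spacing of the feet in the three parts bounds the sum in (1). It also bounds the sums of the last two terms in (\ref{height}). So the total increase of $\log\rho$ is at most $C$. If $C_0\geq e^C$, the height never exceeds $C_0\sigma\leq1$, and the estimates apply up to time $n$. All the assertions follow.
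\end{proof}

These orbits will be joined to each other by very narrow bumps.

\begin{lemma}\label{lemma:jump}
For $M\geq C_0$ and $0<\epsilon<1$ there is $\sigma=\sigma(M,\epsilon)\in(0,\epsilon/C_0)$ with the following property. Let $U$ be a real point with foot $c$ and height in $[\sigma,C_0\sigma]$. Let $U'$ be a real point with foot within $M$ of $c$ and height in $[1/M,1]$. Then there is a bump $B$ with center $c$, and with parameters bounded in terms of $M$ and $\epsilon$, such that $B(U)=U'$ and
\begin{equation}\label{side}
k(B(P),P)\leq\frac{\epsilon}{M}(1+|w-c|)^{-4}
\end{equation}
for every real point $P=(\rho,w)$ that satisfies either $\rho\geq1/M$, or both $\rho\geq\sigma$ and $|w-c|\geq1/2$.
\end{lemma}

\begin{proof}
Take $\ell$ small and $\sigma=\ell^3$. Then $1/2\leq\mu(U)\leq1$. The equation $B(U)=U'$ determines $a$ and $\Lambda$, and
\[
|a|\leq8M,\qquad(MC_0\ell^3)^{-1}-1\leq\Lambda\leq4\ell^{-3}.
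\]
For small $\ell$ the condition on $\Lambda$ in Lemma \ref{lemma:blocks} is satisfied. At the points $P$ in question, $\mu\leq C_M\ell^2(1+|w-c|)^{-2}$. By (\ref{realdist}),
\[
k(B(P),P)\leq\Lambda\mu^2+|a|\mu^3\sigma^{-1/2}\leq C'_M\,\ell\,(1+|w-c|)^{-4},
\]
which gives (\ref{side}) if $\ell$ is small enough.
\end{proof}

\begin{definition}
A {\sf chain} is a finite sequence $P_0,\dots,P_n$ of real points, with feet $w(P_j)$. It has {\sf size at most $M$} if its heights lie in $[1/M,1]$, consecutive feet are at distance at most $M$, and $\sum_j(1+|w(P_j)-c|)^{-4}\leq M$ for every $c\in\R^2$. Its {\sf defect} for a map $g$ is $\sum_{j<n}k(g(P_{j+1}),P_j)$.
\end{definition}

We always take $M\geq C_0$. Then (\ref{realdist}) gives $k(P_j,P_{j+1})\leq\log(2M+M^3)\leq M$.

\begin{proof}[Proof of Theorem \ref{thm:slow}]
We may assume that $\omega_n$ is non-decreasing. We use two operations on a pair consisting of a map $g$ and a chain $P_0,\dots,P_n$ of size at most $M$. In both of them $\sigma=\sigma(M,\epsilon)$, and the bump $B$ is given by Lemma \ref{lemma:jump}.

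{\it Attaching an orbit.} Take an orbit of $g$ as in Lemma \ref{lemma:orbits}, with initial height $\sigma$ and final foot within $M$ of $w(P_n)$. Let $B$ send its final point to $P_n$. Append its other points to the chain in reverse order, and replace $g$ by $B\circ g$. For every link of the new chain except the one from $P_{n+1}$ to $P_n$, we use
\[
k(B(g(P_{j+1})),P_j)\leq k(g(P_{j+1}),P_j)+k(B(P_j),P_j).
\]
The remaining link is exact. By (\ref{side}) and Lemma \ref{lemma:orbits}, the defect grows by at most $2\epsilon$.

{\it Returning.} If $|w(P_n)|\leq M$, let $B$ send $(\sigma,0)$ to $P_n$. Replace $P_n$ by $(\sigma,0)$, and $g$ by $g\circ B$. The last term of the defect is unchanged, and each other term grows by at most $k(B(P_{j+1}),P_{j+1})$. So the defect grows by at most $\epsilon$.

After either operation, the size of the chain is bounded in terms of $M$ and $\epsilon$ alone. In particular, the bound does not depend on the length of an attached orbit.

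Put $\epsilon_i=2^{-i}/6$. For $i\geq1$ we construct a number $r_i\geq\max\{r_0,i\}$, a map $f_i=H\circ S\circ H'$ in which $H$ and $H'$ are $r_i$-small, and a chain $P_0,\dots,P_{n_i}$ of size at most $M_i$ with last foot $(-2r_i,0)$. We require that
\begin{equation}\label{wait}
\omega_{n_i}\geq M_i'+2,
\end{equation}
where $M_i'$ is the size bound after attaching an orbit with $(M,\epsilon)=(M_i,\epsilon_i)$. To begin, take $f_1=S$, $M_1=C_0$ and $P_j=(1,(-j,0))$ for $0\leq j\leq n_1=2r_1$, where $r_1$ is a large integer. This chain has defect $0$.

To pass from $i$ to $i+1$ we do the following, with $\epsilon=\epsilon_i$. The large numbers $R$ and $X$ will be chosen afterwards.
\begin{enumerate}
\item[(a)] Replace $f_i$ by $\Gamma_R\circ f_i$. For large $R$ the defect grows by at most $\epsilon_i$.
\item[(b)] Attach the orbit that starts over $(2r_i,0)$, using $r=r_i$, $M=M_i$ and a bump $B_1$. The chain now has size at most $M_i'$ and last index $m\geq R/2$.
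\item[(c)] Return, using $M=\max\{M_i',2r_i\}$ and a bump $B_2$. The map is now $B_1\circ\Gamma_R\circ H\circ S\circ(H'\circ B_2)$. The maps $B_1$, $H$ and $H'\circ B_2$ are $r'$-small for some $r'\geq r_i$ independent of $R$.
\item[(d)] Attach the orbit that starts over $(-X,0)$, using $r=r'$ and a bump $B_3$. Here $M$ is the maximum of the current size bound and $2r'+3$.
\end{enumerate}
Call the resulting map $f_{i+1}$. The resulting size bound $M_{i+1}$ depends neither on $R$ nor on $X$. First choose $R\geq C_0(r')^2$, large enough for (a), such that $\omega_j\geq M_{i+1}+2$ for all $j\geq R/2-1$. Then choose $X=2r_{i+1}\geq4r'$ so large that $B_3\circ B_1\circ\Gamma_R\circ H$ is $r_{i+1}$-small and (\ref{wait}) holds for $i+1$. This is possible because $n_{i+1}\geq X/3$, while the center and parameters of $B_3$ are bounded independently of $X$.

The points $P_0,\dots,P_{n_i}$ have not changed, and the defect has grown by at most $6\epsilon_i=2^{-i}$. The step $k(P_j,P_{j+1})$ is at most $M_i'$ for $n_i\leq j<m-1$, and at most $M_{i+1}$ for $m-1\leq j<n_{i+1}$. We thus obtain an infinite sequence $\{P_j\}$ with
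\[
k(P_j,P_{j+1})\leq\omega_j-2\qquad\text{for }j\geq n_1.
\]
The points $P_{n_i}$ tend to the boundary point $\infty$, and the points produced in (c) tend to the boundary point $0$.

All the defects are at most $1$. In particular $k(f_i(P_1),P_0)\leq1$, so by Montel's theorem a subsequence of $\{f_i\}$ converges locally uniformly to a holomorphic self-map $f$ of $T$. This map satisfies
\[
\sum_{j=0}^\infty k(f(P_{j+1}),P_j)\leq1.
\]
Since $k(f^{l+1}(P_{n+l+1}),f^l(P_{n+l}))\leq k(f(P_{n+l+1}),P_{n+l})$, the limits $Z_n=\lim_{l\to\infty}f^l(P_{n+l})$ exist in $T$. They satisfy $f(Z_{n+1})=Z_n$ and $k(Z_n,P_n)\leq1$. Therefore $k(Z_n,Z_{n+1})\leq\omega_n$ for $n\geq n_1$, and $\{Z_n\}$ accumulates at both $0$ and $\infty$.
\end{proof}

\section{\bf Examples and open questions}

\subsection{Examples}
Each example extends to higher dimensions by composing with a projection.

\begin{example}[The exponents in Theorem \ref{thm:main} are sharp]\label{ex:sharp}
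For $Z=(x_1,x_2,x_3)\in\B^3$ put $y=x_3$, $u=x_1^2+x_2^2+x_3^2$ and $J_{ij}=x_ie_j-x_je_i$, where $e_1,e_2,e_3$ is the standard basis. Consider the holomorphic vector field
\[
V=-13(1-u)L+y^3J_{12}+y^4x_1J_{13}+y^4x_2J_{23},
\]
where either $L=ye_3$ or $L=Z$. In both cases $(L,Z)\geq|y|^2$, and $\rea(1-u)\geq2\|\ima Z\|^2$. Each $(J_{ij},Z)$ is purely imaginary, of modulus at most $2\|\ima Z\|$. Also $|\ima y^3|\leq3|y|^2\|\ima Z\|$ and $|\ima(y^4x_i)|\leq5|y|^2\|\ima Z\|$. Hence $\rea(V,Z)\leq0$ in $\B^3$, and the time-one map $f$ of $V$ is a holomorphic self-map of $\B^3$.

Let $Z(s)$ be a real solution of $\dot Z=-V$. With $t=1-u$ and $\theta=\arg(x_1+ix_2)$,
\[
\dot t=-26\,t\,(L,Z),\qquad\dot y=13ty-y^4(1-t-y^2),\qquad\dot\theta=-y^3.
\]
Start in the region $0<y\leq1/2$, $0<52t\leq y^3$. There $-y^4\leq\dot y\leq-y^4/4$, and the derivative of $\log(t/y^3)$ is at most $-26y^2+3y^3<0$. So the solution stays in this region for all $s\geq0$. It follows that $y\asymp s^{-1/3}$, $\|\dot Z\|=O(1/s)$ and $\theta\to-\infty$ as $s\to\infty$. Thus $Z_n=Z(n)$ is a backward-iteration sequence with $\|Z_{n+1}-Z_n\|=O(1/n)$, and its limit set is the whole real circle $\{x_1^2+x_2^2=1,\ y=0\}$.

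If $L=ye_3$, then $k_n\asymp\log(1/t_n)\asymp n^{1/3}$, so (\ref{hyp}) holds with $p=3$. If $L=Z$, then $k_n\asymp n$, so (\ref{hyp}) holds with $p=1$. In the latter case $f'(0)=e^{-13}I$, and $0$ is the only fixed point. Since (\ref{chord}) is an equality for real points, (\ref{hyp2}) also holds with these values of $p$.
\end{example}

\begin{example}[A limit point on the boundary of the fixed point set]\label{ex:neutral}
On $\Hh^2$ let
\[
f(z,w)=\Bigl(z-\frac{4w^4}{(z+1)^2},\ \frac{z-1}{z+1}\,w\Bigr).
\]
Then
\begin{equation}\label{neutral}
\rho\circ f=\rho+\frac{4|w|^2\rea z}{|z+1|^2}-\rea\frac{4w^4}{(z+1)^2}\geq\rho\Bigl(1+\frac{4|w|^2}{|z+1|^2}\Bigr),
\end{equation}
with equality whenever $z>0$ and $w$ is real. So $f$ is a self-map of $\Hh^2$. Its fixed point set is $\{w=0\}$, and $\infty$ is a boundary fixed point with multiplier $1$.

Start from a real point $(z_0,w_0)\in\Hh^2$ with $w_0>0$. Given $(z_n,w_n)$, the intermediate value theorem provides a solution $z=z_{n+1}>1$ of
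\[
z-4w_n^4(z+1)^2(z-1)^{-4}=z_n.
\]
Put $w_{n+1}=w_n(z_{n+1}+1)/(z_{n+1}-1)$. Then $f(z_{n+1},w_{n+1})=(z_n,w_n)$, and equality in (\ref{neutral}) shows that $0<\rho_{n+1}\leq\rho_n\leq2\rho_{n+1}$. The $w_n$ increase to $\infty$, since otherwise $z_n=\rho_n+w_n^2$ would be bounded and $w_{n+1}/w_n$ would stay away from $1$. Furthermore,
\[
\frac{\rho_nw_n^2}{\rho_{n+1}w_{n+1}^2}=\Bigl(1+\frac{4w_{n+1}^2}{(z_{n+1}+1)^2}\Bigr)\Bigl(1-\frac{4z_{n+1}}{(z_{n+1}+1)^2}\Bigr)\leq1,
\]
and $w_{n+1}-w_n=2w_{n+1}/(z_{n+1}+1)\leq2/w_{n+1}$. Hence the points $Z_n=(z_n,w_n)$ satisfy
\[
\cosh k(Z_n,Z_{n+1})=\frac{\rho_n+\rho_{n+1}+(w_{n+1}-w_n)^2}{2\sqrt{\rho_n\rho_{n+1}}}\leq\frac32+\frac{2}{\rho_0w_0^2}.
\]
So $\{Z_n\}$ has bounded step and converges to $\infty\in\overline{\Fix(f)}$. In particular, for weakly elliptic maps the limit need not be repelling and the approach need not be inside a Koranyi region.
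\end{example}

\begin{example}[Theorem \ref{thm:bounded} fails for non-expanding maps]\label{ex:metric}
Put $h=\sqrt\rho$. By (\ref{realdist}), the real points of $T$ form the real hyperbolic space $\Omega=\{P=(w,h)\in\R^2\times(0,\infty)\}$, with
\[
\cosh k(P,P^*)=1+\frac{|P-P^*|^2}{2hh^*}.
\]
Let $\Pi\subset\Omega$ be the unit hemisphere. Identifying $\R^2$ with $\C$, consider for $\tau\geq\tau_0$ the spiral
\[
P(\tau)=\bigl((1+e^{-\theta})e^{i\theta},\ h(\tau)\bigr),\qquad h(\tau)=\exp(-e^{2\tau}).
\]
Here $\tau_0$ is large, and the increasing function $\theta(\tau)$ is determined by $\theta(\tau_0)=\tau_0$ and $|P'|=1$. Then $1/2\leq\theta'\leq1$, and each derivative of $P$ is bounded independently of $\tau_0$. Put $g=-h'$; it is positive and decreasing. We move along the spiral with unit hyperbolic speed, that is, $d\tau/ds=h(\tau)$.

We claim that the distance from a moving point to any point $U\in\Pi$, and the distance between any two moving points, do not decrease with $s$. For the first assertion, $|P-U|\geq e^{-\tau}$ gives
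\[
\frac{d}{ds}\log\frac{|P-U|^2}{h}\geq g-2e^{\tau}h=2h(e^{2\tau}-e^\tau)\geq0.
\]
For the second, let a star denote values at $\tau+u$, $u>0$, and put $D=P^*-P$. Then
\begin{equation}\label{pair}
\frac{d}{ds}\log\frac{|D|^2}{hh^*}=g+g^*+\frac{2D\cdot(h^*(P')^*-hP')}{|D|^2}.
\end{equation}
Let $u_0>0$ be a small constant, independent of $\tau_0$. If $u\geq u_0$, comparing the radii of the spiral gives $|D|\geq e^{-\tau}(1-e^{-u_0/2})$. The last term of (\ref{pair}) is then $O(e^\tau h)$, and it is dominated by $g=2e^{2\tau}h$. If $u<u_0$, Taylor expansion at the midpoint and $|P'|=1$ give
\[
|D|^2=u^2+O(u^4),\qquad D\cdot P'=u+O(u^3),\qquad D\cdot((P')^*-P')=O(u^4).
\]
So the right-hand side of (\ref{pair}) equals
\[
g+g^*-\frac2u\int_0^ug(\tau+x)\,dx+O(u^2g)=\frac1u\int_0^ux(u-x)g''(\tau+x)\,dx+O(u^2g).
\]
Put $\lambda=e^{2\tau}$. We have $g''>0$, and $g''(\tau+x)\geq c\lambda^2g(\tau)$ for $0\leq x\leq1/\lambda$, with an absolute constant $c>0$. The integral term is therefore at least $c'g\min\{\lambda^2u^2,1\}$. It dominates the error term if $u_0$ is small and $\tau_0$ is large. This proves the claim.

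Let $Z_n$ be the position at time $s=n$ of the point that starts at $P(\tau_0)$. By the claim, the map that fixes $\Pi$ pointwise and sends each $Z_{n+1}$ to $Z_n$ is non-expanding. By Valentine's theorem \cite{Va}, a non-expanding map from a subset of real hyperbolic space into that space has a non-expanding extension to the whole space. For this extension, $\{Z_n\}$ is a backward-iteration sequence with $k(Z_n,Z_{n+1})\leq1$, and its limit set is the entire boundary circle of $\Pi$.

Finally, $\Omega$ is totally geodesic in the negatively curved space $(\B^3,k)$, so the nearest point projection onto $\Omega$ is non-expanding. Composing with it gives a non-expanding self-map of $\B^3$ with the same backward-iteration sequence.
\end{example}

\subsection{Open questions}

\subsubsection{Low dimensions}
Theorems \ref{thm:main} and \ref{thm:bounded} hold for every $N$, but Theorem \ref{thm:slow} and Example \ref{ex:sharp} use three variables. We do not know the best exponents in Theorem \ref{thm:main} for $N\leq2$, or whether Theorem \ref{thm:slow} is true in $\B^2$.

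\subsubsection{Other domains}
Does convergence with bounded step hold for weakly elliptic holomorphic self-maps of every bounded strongly pseudoconvex domain? By Example \ref{ex:metric}, Gromov hyperbolicity alone cannot give this. Our argument would need a substitute for Lemma \ref{lemma:schwarz}.

\end{document}
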